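\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Fr}{{\rm F}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\beps}{\boldsymbol\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\ttr}{\mathtt r}
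\newcommand{\ttm}{\mathtt m}
\newcommand{\ttv}{\mathtt v}
\newcommand{\ttw}{\mathtt w}
\newcommand{\myendproof}{\hfill$\square$}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{As}[Th]{Assumption}

\title{Optimal dimension-free bounds on the fluctuations of the Frobenius\\distance between sample covariance and its expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\widehat\Sigma$ be the sample covariance of $n$ i.i.d. centered random vectors with covariance $\Sigma$ and sub-exponential quadratic forms. We determine, up to a constant factor, the worst-case high-probability deviation of $\|\widehat\Sigma-\Sigma\|_\Fr^2$ from its mean, with no relation imposed between $n$, $\Sigma$, and the confidence level. A deviation bound of order $\Tr(\Sigma^2)/n$ was known for $n$ exceeding the sixth power of the effective rank. We show that the correct threshold is $\Tr(\Sigma)^2/\Tr(\Sigma^2)$. At very high confidence the optimal rate can be larger than the Gaussian one, and it depends on the whole spectrum of $\Sigma$.
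\end{abstract}

\section{Introduction}
\label{sec:introduction}

Many procedures of multivariate statistics start with an estimate of a covariance matrix. Given independent copies $\bX_1,\dots,\bX_n$ of a centered random vector $\bX\in\R^d$ with $\E\bX\bX^\top=\Sigma$, we consider the sample covariance and its squared Frobenius loss,
\[
 \widehat\Sigma=\frac1n\sum_{i=1}^n\bX_i\bX_i^\top,
 \qquad
 \cL=\big\|\widehat\Sigma-\Sigma\big\|_\Fr^2 .
\]
For sub-Gaussian data, the accuracy of $\widehat\Sigma$ is governed by the effective rank $\ttr(\Sigma)=\Tr(\Sigma)/\|\Sigma\|$, whatever the dimension $d$ is. We refer to \citet{koltchinskii17} and \citet{zhivotovskiy24} for the operator norm and to \citet{bunea15} for the Frobenius norm. Recently, \citet{chen26} found the optimal order of all moments of $\cL$ over the sub-Gaussian class, as a special case of a result on moment tensors.

These bounds describe $\cL$ up to a constant factor, and so they do not tell how close $\cL$ is to $\E\cL$. That question was studied by \citet*{puchkin25}. Under a regularity assumption on quadratic forms of $\bX$, with parameters that we regard as fixed for now, they proved that, for $t\geq1$,
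\begin{equation}
 \label{eq:pns}
 |\cL-\E\cL|\lesssim\frac{\|\Sigma\|_\Fr^2\sqrt t+\|\Sigma\|^2t}{n}
\end{equation}
with probability at least $1-e^{-t}$, provided that
\begin{equation}
 \label{eq:pns_condition}
 n\gtrsim\ttr(\Sigma)^6+\ttr(\Sigma)^2t^2 .
\end{equation}
For large effective rank, $\E\cL$ is of order $\Tr(\Sigma)^2/n$, which is much larger than the right-hand side of \eqref{eq:pns} at fixed $t$. However, this is also the case where \eqref{eq:pns_condition} is most restrictive: for $\Sigma=I_d$ it asks for $d^6$ observations. In related work, \citet{spokoiny23} obtained upper quantiles with Gaussian constants for norms of sub-exponential vectors and applied them to $\cL$. His condition for a wide zone of Gaussian behaviour amounts here to $n\gg\ttr(\Sigma)^2$. As far as we know, \eqref{eq:pns}--\eqref{eq:pns_condition} remains the best two-sided exponential bound under the assumption of \citet{puchkin25}; see also the discussion in \citep[Section 2.1]{chen26}.

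\bigskip
\noindent\textbf{Contribution.}\quad
We keep the assumption of \citet{puchkin25}, drop the condition \eqref{eq:pns_condition}, and find the optimal bound for all $n$, $\Sigma$, and $t$ (Theorems \ref{th:main} and \ref{th:optimality}). For $1\leq t\leq n$ it reads
\begin{equation}
 \label{eq:moderate}
 |\cL-\E\cL|\lesssim\frac{\|\Sigma\|_\Fr^2\sqrt t+\|\Sigma\|^2t}{n}
 +\frac{\Tr(\Sigma)\|\Sigma\|_\Fr\sqrt t}{n^{3/2}} .
\end{equation}
Hence \eqref{eq:pns} is valid as soon as
\begin{equation}
 \label{eq:threshold}
 n\geq\frac{\Tr(\Sigma)^2}{\Tr(\Sigma^2)}\vee t ,
\end{equation}
and neither of the two requirements can be weakened in general, apart from constants. The ratio in \eqref{eq:threshold} lies between $\ttr(\Sigma)$ and $\ttr(\Sigma)^2$. For $\Sigma=I_d$, it replaces $d^6$ with $d$. When $t>n$, the optimal bound contains a term which is absent in the Gaussian case and involves the whole spectrum of $\Sigma$. We also prove a bound on the lower tail of $\cL$ which holds for every $n$ and needs only eight finite moments of $\bX$ (Theorem \ref{th:lower_tail}).

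\bigskip
\noindent\textbf{Motivation.}\quad
Tests of the hypothesis $\Sigma=\Sigma_0$ based on the Frobenius norm are often used when the dimension is comparable to $n$ or larger \citep{chen10}. Theorem \ref{th:expansion} gives non-asymptotic critical values in this regime. Under the null hypothesis, the statistic
\[
 \big\|\widehat\Sigma-\Sigma_0\big\|_\Fr^2-\frac1{n^2}\sum_{i=1}^n\|\bX_i\|^4+\frac{\Tr(\Sigma_0^2)}n
\]
obeys the bound \eqref{eq:pns} whenever $n\geq t$, however large the effective rank is.

\bigskip
\noindent\textbf{Notation.}\quad
Vectors are set in bold, $\|\cdot\|$ is the Euclidean or the operator norm, and $\langle A,B\rangle=\Tr(A^\top B)$. For a random variable $\eta$, we put $\|\eta\|_{L_u}=(\E|\eta|^u)^{1/u}$ and $\|\eta\|_{\psi_k}=\inf\{a>0:\E e^{|\eta/a|^k}\leq2\}$. A centered random vector $\bzeta$ is called $K$-sub-Gaussian if $\|\bzeta^\top\bx\|_{\psi_2}\leq K\|\bx\|$ for all $\bx$. The relative entropy of $\sfQ$ with respect to $\sfP$ is $\KL(\sfQ,\sfP)$. The symbols $\vee$ and $\wedge$ denote maximum and minimum. The letters $c$ and $C$ and the relations $\lesssim$, $\gtrsim$, $\asymp$ refer to positive absolute constants, which may change from line to line.

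\bigskip
\noindent\textbf{Paper structure.}\quad
Section \ref{sec:main_results} contains the statements and a comparison with earlier work. They are proved in Section \ref{sec:proofs}. Standard tools and the proofs of three lemmas are collected in the appendices.

\section{Main results}
\label{sec:main_results}

Passing to the range of $\Sigma$, we may suppose that $\Sigma$ is invertible. Our hypothesis concerns the whitened vector $\bxi=\Sigma^{-1/2}\bX$.

\begin{As}
 \label{as:psi1}
 There is $\omega\geq1$ such that $\|\bxi^\top V\bxi-\Tr(V)\|_{\psi_1}\leq\omega\|V\|_\Fr$ for all $V\in\R^{d\times d}$.
\end{As}

It follows from the Hanson--Wright inequality, so it covers independent sub-Gaussian coordinates \citep{rudelson13} and vectors with the convex concentration property \citep{adamczak15}. Assumption 2.1 of \citet{puchkin25} is stated differently. With $\sfP_U$ denoting the expectation under the law of $\bxi$ tilted by $e^{\bx^\top U\bx}$, it requires that
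\begin{equation}
 \label{eq:tilted}
 \sfP_U\big(\bxi^\top V\bxi-\sfP_U\,\bxi^\top V\bxi\big)^4\leq\tau^2\|V\|_\Fr^4
 \quad\text{for all $V$ and all $U$ with $\|U\|_\Fr\leq\rho_{\max}$.}
\end{equation}
Their Proposition 2.2 derives \eqref{eq:tilted} from Assumption \ref{as:psi1}, with $\tau=64\omega^2$ and $\rho_{\max}=1/(6\omega)$. The converse is also true, so we work with the same class of distributions.

\begin{Prop}
 \label{prop:equivalence}
 The condition \eqref{eq:tilted} implies Assumption \ref{as:psi1} with $\omega=1\vee2\sqrt\tau\vee(2/\rho_{\max})$.
\end{Prop}

Let $\lambda_1\geq\dots\geq\lambda_d$ be the eigenvalues of $\Sigma$. For $u\geq0$, define
\begin{equation}
 \label{eq:K}
 \cK(u)=\max\Big\{\sum_{j=1}^d\lambda_jb_j:\ 0\leq b_j\leq1,\ \sum_{j=1}^db_j^2\leq u^2\Big\}
 \leq\big(u\|\Sigma\|_\Fr\big)\wedge\Tr(\Sigma).
\end{equation}
This concave function is the interpolation $K$-functional of the spectrum for the pair $(\ell_1,\ell_2)$, familiar from the tails of Rademacher sums \citep{montgomery90}. The rates in our bounds are
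\begin{align*}
 \fG(t)&=\frac{\|\Sigma\|_\Fr^2\sqrt t+\|\Sigma\|^2t}{n}
 +\frac{\Tr(\Sigma)\|\Sigma\|_\Fr\sqrt t}{n^{3/2}}
 +\frac{\Tr(\Sigma)\|\Sigma\|\,t+\|\Sigma\|^2t^2}{n^2},\\
 \fD(t)&=\fG(t)+\frac{\Tr(\Sigma)}{n}\,\cK\Big(\frac tn\Big).
\end{align*}

\begin{Th}
 \label{th:main}
 Let Assumption \ref{as:psi1} hold. For every $n\geq1$ and $t\geq1$, with probability at least $1-e^{-t}$,
 \[
  |\cL-\E\cL|\lesssim\omega^2\,\fD(t).
 \]
 The rate $\fD(t)$ can be replaced with $\fG(t)$ if, in addition,
 \begin{equation}
  \label{eq:thin_shell}
  \big\|\,\|\bX\|^2-\Tr(\Sigma)\big\|_{L_u}\leq\omega\big(\|\Sigma\|_\Fr\sqrt u+\|\Sigma\|u\big)\quad\text{for all $u\geq1$.}
 \end{equation}
\end{Th}

The condition \eqref{eq:thin_shell} is the Hanson--Wright inequality for the single matrix $V=\Sigma$. For $t\leq n$, both $\fG(t)$ and $\fD(t)$ are equivalent to the right-hand side of \eqref{eq:moderate}. For constant $t$, a bound of this order already follows from Chebyshev's inequality and the variance estimate in \citep{puchkin25}; the difficulty lies in the dependence on $t$. We note that, within its range, Theorem 2.4 of \citet{puchkin25} has explicit constants and a finer dependence on $\tau$ and $\rho_{\max}$. We do not optimize these, and our claims of optimality concern $n$, $\Sigma$, and $t$.

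Theorem \ref{th:main} rests on the next result, which reduces the fluctuation of $\cL$ to a sum of i.i.d. scalars.

\begin{Th}
 \label{th:expansion}
 Let Assumption \ref{as:psi1} hold. For every $n\geq1$ and $t\geq1$, with probability at least $1-e^{-t}$,
 \[
  \Big|\cL-\E\cL-\frac1{n^2}\sum_{i=1}^n\big(\|\bX_i\|^4-\E\|\bX\|^4\big)\Big|
  \lesssim\omega^2\left(\frac{\|\Sigma\|_\Fr^2\sqrt t+\|\Sigma\|^2t}{n}+\frac{\|\Sigma\|_\Fr^2\,t+\|\Sigma\|^2t^2}{n^2}\right).
 \]
\end{Th}

The right-hand side is at most $\omega^2\fG(t)$. Thus any excess over $\fG(t)$ is caused by the lengths of the observations alone.

\citet{puchkin25} represent an exponential moment of $\cL$ as a Gaussian integral and expand the cumulant generating function. The condition \eqref{eq:pns_condition} serves to control the remainder of that expansion. We argue differently. Following \citet{marton86}, we condition on the unfavourable event and apply the chain rule for relative entropy. Under the new measure, the partial sums of the matrices $\bX_i\bX_i^\top-\Sigma$ split into a martingale and a drift controlled by the entropy; see \citet{lehec13} for this idea in continuous time. For $t>n$ we need a further ingredient, Lemma \ref{lem:martingale_form}. It says that \emph{every} sub-Gaussian vector satisfies an inequality of Hanson--Wright type if the matrix of the quadratic form is an independent compensated sum of rank-one matrices.

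The following theorem shows that both parts of Theorem \ref{th:main} are sharp for each covariance matrix.

\begin{Th}
 \label{th:optimality}
 There are absolute constants $c,C,\omega_0>0$ such that, for every $n\geq1$, every positive definite $\Sigma$, and every $t\geq1$, the following holds.
 \begin{itemize}
  \item[(i)] If $\bX\sim\mathcal N({\bf 0},\Sigma)$, then $\p\big(|\cL-\E\cL|\geq c\,\fG(t)\big)\geq e^{-Ct}$.
  \item[(ii)] There is a centered vector $\bX$ with covariance $\Sigma$, satisfying Assumption \ref{as:psi1} with $\omega=\omega_0$, for which $\p\big(|\cL-\E\cL|\geq c\,\fD(t)\big)\geq e^{-Ct}$.
 \end{itemize}
\end{Th}

Note that $\fD(at)\leq a^2\fD(t)$ for $a\geq1$. Therefore, for fixed $\omega\geq\omega_0$ and any $\delta$ below an absolute constant, the largest possible $(1-\delta)$-quantile of $|\cL-\E\cL|$ is of order $\fD(\log(1/\delta))$. Part (i) is a consequence of the estimates for Gaussian polynomials due to \citet{latala06} and \citet{adamczak15b}. It shows that \eqref{eq:pns} requires $n\gtrsim\Tr(\Sigma)^2/\Tr(\Sigma^2)$ when $t$ is a large constant, and $n\gtrsim t$ when $d=1$. Part (ii) shows that the Gaussian law is not always the worst one. For example, $\fD(t)/\fG(t)\to\infty$ if $\Sigma=I_d$, $n=o(d)$, and $t=n\sqrt d$.

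We turn to the lower tail, for which exponential moments are not needed.

\begin{Th}
 \label{th:lower_tail}
 Suppose that $\E\|\bX\|^8<\infty$, and let $\kappa=\sup_{\|V\|_\Fr=1}\Var(\bX^\top V\bX)$. For every $n\geq1$ and $t>0$, with probability at least $1-e^{-t}$,
 \[
  \E\cL-\cL\leq16\sqrt{t\,\Var(\cL)}\ \vee\ \frac{(32\kappa\vee4\E\cL)\,t}{n}.
 \]
 If $\E(\bxi^\top V\bxi-\Tr(V))^4\leq\alpha^2\|V\|_\Fr^4$ for some $\alpha\geq1$ and all $V$, then the right-hand side is at most
 \[
  C\alpha\left(\frac{\|\Sigma\|_\Fr^2\sqrt t+\|\Sigma\|^2t}{n}+\frac{\Tr(\Sigma)\|\Sigma\|_\Fr\sqrt t}{n^{3/2}}+\frac{\Tr(\Sigma)^2\,t}{n^2}\right).
 \]
\end{Th}

The moment condition in the second part is the one used in \citep[Theorem 2.6]{puchkin25}. For fixed $\alpha$, that theorem requires $n\gtrsim\ttr(\Sigma)^2\,\ttr(\Sigma^2)^2$. Ours applies to all $n$ and gives the lower half of \eqref{eq:pns} for all $t$ once $n\geq\ttr(\Sigma)^2$. We do not claim that this last threshold is optimal. By the variance bound of \citet{letwin26} and the equivalence of moments of polynomials \citep{carbery01}, every log-concave law satisfies the moment condition with an absolute constant $\alpha$.

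Finally, we record the consequences for the relative fluctuation and for the norm itself.

\begin{Co}
 \label{co:concentration}
 Let Assumption \ref{as:psi1} hold. For every $n\geq1$ and $t\geq1$, with probability at least $1-e^{-t}$,
 \[
  \Big|\|\widehat\Sigma-\Sigma\|_\Fr-\E\|\widehat\Sigma-\Sigma\|_\Fr\Big|
  \lesssim\omega^2\left(\|\Sigma\|+\frac{\|\Sigma\|_\Fr}{\sqrt n}\right)\left(\sqrt{\frac tn}+\frac tn\right).
 \]
 If $\ttr(\Sigma)\geq2$ and $t\leq n$, then on the same event
 \[
  \left|\frac{\cL}{\E\cL}-1\right|\lesssim\omega^2\left(\frac{\ttr(\Sigma^2)\sqrt t+t}{\ttr(\Sigma)^2}+\frac1{\ttr(\Sigma)}\sqrt{\frac{\ttr(\Sigma^2)\,t}{n}}\right).
 \]
\end{Co}

Since $\ttr(\Sigma^2)\leq\ttr(\Sigma)$, the rates of Corollary 2.7 and Theorem 2.8 in \citep{puchkin25}, obtained there for $n/\ttr(\Sigma)^6\to\infty$, hold as soon as $n\geq\ttr(\Sigma^2)\vee t$.

\section{Proofs}
\label{sec:proofs}

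All the statements are homogeneous and invariant under rotations. We therefore take $\Sigma$ diagonal with $\lambda_1=1$ and write
\[
 r=\Tr(\Sigma),\qquad s=\|\Sigma\|_\Fr,\qquad\text{so that}\quad1\leq s\leq s^2\leq r .
\]
In this notation,
\[
 n^2\fG(t)=ns^2\sqrt t+nt+rs\sqrt{nt}+rt+t^2,\qquad n^2\fD(t)=n^2\fG(t)+nr\,\cK(t/n).
\]
Put $\bxi_i=\Sigma^{-1/2}\bX_i$, $Y_i=\bX_i\bX_i^\top-\Sigma$, and $W=\|\bX\|^2-r$. Then
\begin{equation}
 \label{eq:decomposition}
 n^2\cL=\sum_{i=1}^n\|Y_i\|_\Fr^2+2U,\qquad U=\sum_{j<k}\langle Y_j,Y_k\rangle,\qquad
 \|Y_i\|_\Fr^2=\|\bX_i\|^4-2\bX_i^\top\Sigma\bX_i+s^2 .
\end{equation}
Let $\ttm=\E\|Y_1\|_\Fr^2$, $\ttw^2=\Var(\|Y_1\|_\Fr^2)$, and $\ttv^2=\E\langle Y_1,Y_2\rangle^2$. The summands $\|Y_i\|_\Fr^2$ and $\langle Y_j,Y_k\rangle$ are pairwise uncorrelated, whence
\begin{equation}
 \label{eq:mean_variance}
 n\,\E\cL=\ttm=r^2-s^2+\E W^2,\qquad\Var(n^2\cL)=n\ttw^2+2n(n-1)\ttv^2 .
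\end{equation}
Assumption \ref{as:psi1}, applied to matrices of rank one, shows that $\bxi$ is $C\sqrt\omega$-sub-Gaussian. By independence, so is the vector $(\bxi_1,\dots,\bxi_n)\in\R^{nd}$. We pass between tail and moment bounds, and replace a failure probability $Ce^{-t}$ with $e^{-t}$, as explained in Appendix \ref{sec:auxiliary}.

\subsection{Proof of Proposition \ref{prop:equivalence}}

Let $\|V\|_\Fr=1$ and $\eta=\bxi^\top V\bxi-\Tr(V)$. The function $\theta\mapsto\log\E e^{\theta\eta}$ and its derivative vanish at zero. Its second derivative is the variance of $\eta$ under $\sfP_{\theta V}$, which by \eqref{eq:tilted} is at most $\tau$ for $|\theta|<\rho_{\max}$. For $\theta=\rho_{\max}\wedge\tau^{-1/2}$, we get $\E e^{\theta|\eta|}\leq2e^{1/2}<4$. Hence $\E e^{\theta|\eta|/2}\leq2$, that is, $\|\eta\|_{\psi_1}\leq2/\theta$.
\myendproof

\subsection{Proof of Theorem \ref{th:main}}

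In view of Theorem \ref{th:expansion}, which is proved in the next subsection, we only have to bound $\sum_i(\|\bX_i\|^4-\E\|\bX\|^4)$.

\medskip
\noindent\textbf{Step 1: moments of $\|\bX\|^2$.}\quad
The value $\cK(u)$ is the support function, at $(\lambda_1,\dots,\lambda_d)$, of the intersection of $[-1,1]^d$ with the Euclidean ball of radius $u$. It equals the infimal convolution of the two support functions:
\[
 \cK(u)=\min_{y\in\R^d}\Big\{u\Big(\sum_j(\lambda_j-y_j)^2\Big)^{1/2}+\sum_j|y_j|\Big\}.
\]
Projecting each $y_j$ onto $[0,\lambda_j]$ increases neither term. So there is a diagonal matrix $V$ with $0\preceq V\preceq\Sigma$ and $\cK(u)=u\|\Sigma-V\|_\Fr+\Tr(V)$. We apply Assumption \ref{as:psi1} to $\Sigma-V$, and Lemma \ref{lem:comparison} to the seminorm $\|V^{1/2}\bx\|$. For $u\geq1$, this gives
\[
 \|W\|_{L_u}\lesssim\omega u\|\Sigma-V\|_\Fr+\omega\big(\Tr(V)+u\big)=\omega\big(\cK(u)+u\big).
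\]
Since $\|\bX\|^4-r^2=2rW+W^2$ and $\cK(2u)\leq2\cK(u)\leq2r$, we obtain
\begin{equation}
 \label{eq:fourth_power}
 \big\|\,\|\bX\|^4-r^2\big\|_{L_u}\leq2r\|W\|_{L_u}+\|W\|_{L_{2u}}^2\lesssim\omega^2\big(r\cK(u)+ru+u^2\big).
\end{equation}
Under \eqref{eq:thin_shell}, the same computation and $s^2\leq r$ give \eqref{eq:fourth_power} with $s\sqrt u$ in place of $\cK(u)$.

\medskip
\noindent\textbf{Step 2: summation.}\quad
The following consequence of a theorem of \citet{latala97} is derived in Appendix \ref{sec:sums_proof}.

\begin{Lem}
 \label{lem:sums}
 Let $f:[0,\infty)\to[0,\infty)$ be concave and let $b\geq0$. Let $\eta_1,\dots,\eta_n$ be i.i.d. with $\|\eta_1\|_{L_u}\leq f(u)+bu^2$ for all $u\geq1$. Then, for $t\geq1$, with probability at least $1-e^{-t}$,
 \[
  \Big|\sum_{i=1}^n(\eta_i-\E\eta_i)\Big|\lesssim\big(f(1)+b\big)\sqrt{nt}+nf(t/n)+bt^2 .
 \]
\end{Lem}

We take $\eta_i=\|\bX_i\|^4-r^2$, $f(u)=C\omega^2r(\cK(u)+u)$, and $b=C\omega^2$. As $\cK(1)\leq s$, the resulting bound is
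\[
 C\omega^2\big(rs\sqrt{nt}+nr\cK(t/n)+rt+t^2\big)\leq C\omega^2n^2\fD(t).
\]
Under \eqref{eq:thin_shell}, we take $f(u)=C\omega^2r(s\sqrt u+u)$ and get $C\omega^2n^2\fG(t)$.
\myendproof

\subsection{Proof of Theorem \ref{th:expansion}}

\noindent\textbf{Step 1: reduction to a martingale.}\quad
We have $\bX^\top\Sigma\bX=\bxi^\top\Sigma^2\bxi$ and $\|\Sigma^2\|_\Fr\leq s$. Lemma \ref{lem:sums} with $f(u)=C\omega su$ bounds $|\sum_i(\bX_i^\top\Sigma\bX_i-s^2)|$ by $C\omega s(\sqrt{nt}+t)$ with probability at least $1-e^{-t}$. By \eqref{eq:decomposition}, it is then enough to prove that
\begin{equation}
 \label{eq:U_goal}
 \p\Big(|U|>C\omega^2\big(ns^2\sqrt t+nt+s^2t+t^2\big)\Big)\leq3e^{-t}.
\end{equation}
Let $\cF_k$ be generated by $\bxi_1,\dots,\bxi_k$, and set
\[
 \bz_j=\Sigma\bxi_j,\qquad T_k=\sum_{j\leq k}\big(\bz_j\bz_j^\top-\Sigma^2\big),\qquad T_0=0 .
\]
Since $\langle Y_j,Y_k\rangle=\langle\bz_j\bz_j^\top-\Sigma^2,\bxi_k\bxi_k^\top-I_d\rangle$, it holds that
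\begin{equation}
 \label{eq:U_martingale}
 U=\sum_{k=1}^n\big(\bxi_k^\top T_{k-1}\bxi_k-\Tr(T_{k-1})\big).
\end{equation}

We will need two rough estimates. Consider the seminorms $(\sum_j\|\Sigma\bx_j\|^4)^{1/4}$ and $\|\sum_j\Sigma\bx_j\bx_j^\top\Sigma\|^{1/2}$ on $\R^{nd}$. Both are dominated by the Euclidean norm. The Gaussian mean of the first is at most $(3ns^4)^{1/4}$ by Jensen's inequality, and that of the second is at most $\sqrt n+s$ by Chevet's inequality \citep[Section 8.7]{vershynin18}. Lemma \ref{lem:comparison} yields
\begin{equation}
 \label{eq:rough}
 \Big\|\sum_{j=1}^n\|\bz_j\|^4\Big\|_{L_t}\lesssim\omega^2(ns^4+t^2),
 \qquad
 \bigg\|\,\Big\|\sum_{j=1}^n\bz_j\bz_j^\top\Big\|\,\bigg\|_{L_t}\lesssim\omega(n+s^2+t).
\end{equation}

\medskip
\noindent\textbf{Step 2: change of measure.}\quad
Let $A\in\cF_n$ be any event with $\p(A)\geq e^{-t}$, and let $\sfQ=\p(\,\cdot\mid A)$. H\"older's inequality gives $\E_\sfQ|\eta|\leq e\|\eta\|_{L_t(\p)}$ for every random variable $\eta$. Thus, by \eqref{eq:rough},
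\begin{equation}
 \label{eq:rough_Q}
 \E_\sfQ\sum_{j=1}^n\|\bz_j\|^4\lesssim\omega^2(ns^4+t^2),
 \qquad
 \E_\sfQ\Big\|\sum_{j=1}^n\bz_j\bz_j^\top\Big\|\lesssim\omega(n+s^2+t).
\end{equation}
Let $\mu$ be the law of $\bxi$, let $\mu_k$ be the conditional law of $\bxi_k$ given $\cF_{k-1}$ under $\sfQ$, and put
\[
 H_k=\KL(\mu_k,\mu),\qquad\Delta_k=\int\bx\bx^\top\rmd\mu_k(\bx)-I_d .
\]
By the chain rule for relative entropy,
\begin{equation}
 \label{eq:chain_rule}
 \sum_{k=1}^n\E_\sfQ H_k=\KL(\sfQ,\p)=\log\frac1{\p(A)}\leq t .
\end{equation}
If $\|V\|_\Fr=1$ and $0<\theta\leq1/\omega$, then \eqref{eq:mgf} and \eqref{eq:dv} give $\langle V,\Delta_k\rangle\leq H_k/\theta+\theta\omega^2$. Optimizing over $V$ and $\theta$, we find $\|\Delta_k\|_\Fr\leq\omega(2\sqrt{H_k}+H_k)$. By \eqref{eq:chain_rule} and the Cauchy--Schwarz inequality,
\begin{equation}
 \label{eq:drift}
 \E_\sfQ\sum_{k=1}^n\|\Delta_k\|_\Fr\leq\omega\big(2\sqrt{nt}+t\big).
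\end{equation}
The Doob decomposition of $T_k$ under $\sfQ$ is
\[
 T_k=M_k+D_k,\qquad M_k=\sum_{j\leq k}\Big(\bz_j\bz_j^\top-\E_\sfQ\big[\bz_j\bz_j^\top\mid\cF_{j-1}\big]\Big),\qquad D_k=\sum_{j\leq k}\Sigma\Delta_j\Sigma .
\]
We stress that the constants in this step do not depend on $A$.

\medskip
\noindent\textbf{Step 3: the case $t\leq n$.}\quad
Orthogonality of martingale increments gives $\E_\sfQ\|M_n\|_\Fr^2\leq\E_\sfQ\sum_j\|\bz_j\|^4$. Combining Doob's maximal inequality with \eqref{eq:rough_Q} and \eqref{eq:drift}, we get
\[
 \E_\sfQ\max_{k\leq n}\|T_k\|_\Fr\leq R,\qquad\text{where}\quad R=C\omega\big(s^2\sqrt n+\sqrt{nt}\big),
\]
for every event $A$ of probability at least $e^{-t}$. This inequality fails for $A=\{\max_k\|T_k\|_\Fr>R\}$. Hence that event has probability less than $e^{-t}$.

We return to the measure $\p$. Let $U'$ be the sum \eqref{eq:U_martingale} with its $k$-th term multiplied by $\1(\|T_{k-1}\|_\Fr\leq R)$, so that $\p(U\neq U')\leq e^{-t}$. Applying \eqref{eq:mgf} conditionally to each term, we obtain $\E e^{\theta U'}\leq\exp\{n\theta^2\omega^2R^2\}$ for $|\theta|\leq1/(\omega R)$. The values $\theta=\pm\sqrt{t/n}/(\omega R)$ are admissible, and Markov's inequality gives
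\[
 \p\big(|U'|>2\omega R\sqrt{nt}\big)\leq2e^{-t}.
\]
Since $\omega R\sqrt{nt}=C\omega^2(ns^2\sqrt t+nt)$, this proves \eqref{eq:U_goal} for $t\leq n$.

\medskip
\noindent\textbf{Step 4: the case $t>n$, an independent test vector.}\quad
In this range, the previous argument would produce a term $s^2t\sqrt n$, which is too large. We have to use the structure of $T_{k-1}$ in addition to its Frobenius norm. This is done by the next lemma, proved in Appendix \ref{sec:martingale_form_proof}.

\begin{Lem}
 \label{lem:martingale_form}
 Let $\bz_1,\dots,\bz_k$ be random vectors with finite fourth moments, adapted to a filtration $(\cF_j)$. Let $\nu_j$ be the conditional law of $\bz_j$ given $\cF_{j-1}$, and put
 \[
  M=\sum_{j\leq k}\Big(\bz_j\bz_j^\top-\int\bz\bz^\top\rmd\nu_j(\bz)\Big),\qquad\pi=\sum_{j\leq k}(\delta_{\bz_j}+\nu_j).
 \]
 Let $a,b>0$ be numbers, and let $\cE\in\cF_k$ be an event on which $\int\|\bz\|^4\rmd\pi\leq a^2$ and $\|\int\bz\bz^\top\rmd\pi\|\leq b$. If $\bzeta$ is $K$-sub-Gaussian and independent of $\cF_k$, then
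 \[
  \big\|\bzeta^\top M\bzeta\;\1(\cE)\big\|_{L_u}\lesssim K^2\big(a\sqrt u+bu\big)\quad\text{for all $u\geq1$.}
 \]
\end{Lem}

Fix $x>0$ such that $A=\{|U|>x\}$ has probability at least $e^{-t}$, and use the notation of Step 2. Let $\pi_k$ be the measure of Lemma \ref{lem:martingale_form} built from $\bz_1,\dots,\bz_k$ under $\sfQ$. Since $t>n$, the bounds \eqref{eq:rough_Q} and \eqref{eq:drift} imply that $\E_\sfQ\sum_j\|\Delta_j\|_\Fr\leq3\omega t$ and
\begin{align*}
 \E_\sfQ\int\|\bz\|^4\rmd\pi_n&=2\,\E_\sfQ\sum_j\|\bz_j\|^4\lesssim\omega^2(ns^4+t^2),\\
 \E_\sfQ\Big\|\int\bz\bz^\top\rmd\pi_n\Big\|&\leq\E_\sfQ\Big\|\sum_j\bz_j\bz_j^\top\Big\|+n+\E_\sfQ\sum_j\|\Delta_j\|_\Fr\lesssim\omega(s^2+t).
\end{align*}
Set $a=C\omega(s^2\sqrt n+t)$, $b=C\omega(s^2+t)$, and
\[
 \cE_k=\Big\{\int\|\bz\|^4\rmd\pi_k\leq a^2,\quad\Big\|\int\bz\bz^\top\rmd\pi_k\Big\|\leq b,\quad\sum_{j\leq k}\|\Delta_j\|_\Fr\leq b\Big\}\in\cF_k .
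\]
These events decrease with $k$. If $C$ is large enough, Markov's inequality gives $\sfQ(\cE_n)\geq1/2$. Define
\[
 \eta_k=\big|\bxi_k^\top T_{k-1}\bxi_k-\Tr(T_{k-1})\big|\,\1(\cE_{k-1}),
\]
which is a function of $(\bxi_1,\dots,\bxi_k)$. Let $\sfQ_k$ be the law of this tuple under $\sfQ$.

We first estimate $\eta_k$ under $\sfQ_{k-1}\otimes\mu$, where $\bxi_k$ has its original law and is independent of the past. Lemma \ref{lem:martingale_form} bounds the $L_u$-norm of $\bxi_k^\top M_{k-1}\bxi_k\1(\cE_{k-1})$ by $C\omega(a\sqrt u+bu)$. The same bound holds for $\Tr(M_{k-1})\1(\cE_{k-1})$, which is its conditional expectation given the past. On $\cE_{k-1}$ we have $\|D_{k-1}\|_\Fr\leq b$, so by Assumption \ref{as:psi1} the drift contributes at most $C\omega bu$. Altogether,
\begin{equation}
 \label{eq:eta_moments}
 \|\eta_k\|_{L_u(\sfQ_{k-1}\otimes\mu)}\lesssim\omega\big(a\sqrt u+bu\big)\quad\text{for all $u\geq1$.}
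\end{equation}

\medskip
\noindent\textbf{Step 5: the case $t>n$, final bound.}\quad
We transfer \eqref{eq:eta_moments} to $\sfQ_k$ with a standard entropy argument, recalled in Appendix \ref{sec:transfer_proof}.

\begin{Lem}
 \label{lem:transfer}
 Let $H=\KL(\sfP_1,\sfP_0)<\infty$ and $a,b>0$. If $\eta\geq0$ and $\|\eta\|_{L_u(\sfP_0)}\leq a\sqrt u+bu$ for all $u\geq1$, then $\E_{\sfP_1}\eta\lesssim a\sqrt{1+H}+b(1+H)$.
\end{Lem}

The numbers $h_k=\KL(\sfQ_k,\sfQ_{k-1}\otimes\mu)=\E_\sfQ H_k$ satisfy $\sum_k(1+h_k)\leq n+t\leq2t$ by \eqref{eq:chain_rule}. Moreover, $|U|>x$ holds $\sfQ$-almost surely, and $|U|\1(\cE_n)\leq\sum_k\eta_k$. Therefore,
\begin{align*}
 \frac x2\leq\sum_{k=1}^n\E_\sfQ\eta_k
 &\lesssim\omega\sum_{k=1}^n\Big(a\sqrt{1+h_k}+b(1+h_k)\Big)\\
 &\lesssim\omega\big(a\sqrt{nt}+bt\big)\lesssim\omega^2\big(ns^2\sqrt t+s^2t+t^2\big).
\end{align*}
This holds for every $x$ with $\p(|U|>x)\geq e^{-t}$, which proves \eqref{eq:U_goal} for $t>n$.
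\myendproof

\subsection{Proof of Theorem \ref{th:optimality}}

Put $F=n^2(\cL-\E\cL)$. In the first two steps $\bX$ is Gaussian, so $F$ is a centered polynomial of degree $4$ in i.i.d. standard Gaussian variables. For such a polynomial and $p\geq2$, Theorem 1.3 of \citet{adamczak15b} states that
\[
 \|F\|_{L_p}\asymp\sum_{k=1}^4\sum_{\mathcal J}p^{|\mathcal J|/2}\,\|\E\nabla^kF\|_{\mathcal J}.
\]
Here $\mathcal J$ runs over the partitions of $\{1,\dots,k\}$, $|\mathcal J|$ is the number of blocks, and $\|\cdot\|_{\mathcal J}$ is a tensor norm which equals the Frobenius norm if $|\mathcal J|=1$. Since $\Var(F)=\sum_k\|\E\nabla^kF\|_\Fr^2/k!$, it follows that
\begin{equation}
 \label{eq:gaussian_polynomial}
 \|F\|_{L_p}\gtrsim\sqrt{p\,\Var(F)}\qquad\text{and}\qquad\|F\|_{L_{2p}}\lesssim\|F\|_{L_p}.
\end{equation}

\medskip
\noindent\textbf{Step 1: the variance.}\quad
We have $\E W^2=2s^2$, $\E W^3=8\Tr(\Sigma^3)$, and $\E[W\,\bX^\top\Sigma\bX]=2\Tr(\Sigma^3)$. Hence the covariance of $\|\bX\bX^\top-\Sigma\|_\Fr^2$ and $W$ equals $4rs^2+4\Tr(\Sigma^3)$, and the Cauchy--Schwarz inequality gives $\ttw^2\geq8r^2s^2$. Also, $\ttv^2=2(s^4+\Tr(\Sigma^4))$. By \eqref{eq:mean_variance} and $r\geq s$, we get $\Var(F)\geq4nr^2s^2+4n^2s^4$, so that
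\[
 \|F\|_{L_p}\gtrsim ns^2\sqrt p+rs\sqrt{np}.
\]

\medskip
\noindent\textbf{Step 2: the leading eigenvector.}\quad
Let $\xi_{i1}$ be the first coordinate of $\bxi_i$ and $\chi=\sum_i\xi_{i1}^2-n$. Expanding $\cL$ entrywise, we find
\[
 \E[F\mid\xi_{11},\dots,\xi_{n1}]=\chi^2-2n+2(r-1)\chi .
\]
The chi-squared tail satisfies $\p(\chi\geq y)\geq c\exp\{-C(y\wedge y^2/n)\}$ for $y>0$ (see, e.g., \citealp{zhang20}). So the event $\{\chi\geq2(\sqrt{np}+p)\}$ has probability at least $e^{-Cp}$. On this event the conditional expectation is at least $np+p^2+rp$. By Jensen's inequality, $\|F\|_{L_p}\gtrsim np+p^2+rp$.

Together with Step 1, this gives $\|F\|_{L_p}\gtrsim n^2\fG(p)$. The Paley--Zygmund inequality for $|F|^p$ and \eqref{eq:gaussian_polynomial} imply $\p(|F|\geq\|F\|_{L_p}/2)\geq e^{-Cp}$. The choice $p=2t$ proves (i).

\medskip
\noindent\textbf{Step 3: a mixture.}\quad
The Gaussian law satisfies Assumption \ref{as:psi1} with an absolute constant. Put $q=t/n$, and let $C_0\geq1$ be a large absolute constant. If $nr\cK(q)\leq C_0n^2\fG(t)$, then (ii) follows from (i). This is always so for $q\leq1$. We may thus suppose that $q>1$ and $nr\cK(q)>C_0n^2\fG(t)$.

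Let $(b_j)$ be a maximizer in \eqref{eq:K} for $u=q$, and let $B=\diag(b_1,\dots,b_d)$. Take a Bernoulli variable $\beta$ with mean $e^{-q}$ and an independent vector $\beps$ of i.i.d. Rademacher variables, and set
\[
 \zeta=\beta-e^{-q},\qquad\bxi=(I_d+\zeta B)^{1/2}\beps .
\]
Then $0\preceq I_d+\zeta B\preceq2I_d$, $\E\bxi={\bf 0}$, and $\E\bxi\bxi^\top=I_d$. For any matrix $V$,
\[
 \bxi^\top V\bxi-\Tr(V)=\big(\bxi^\top V\bxi-\E[\bxi^\top V\bxi\mid\zeta]\big)+\zeta\,\Tr(BV).
\]
The first term has $\psi_1$-norm at most $C\|V\|_\Fr$ by the Hanson--Wright inequality \citep{rudelson13}, applied conditionally on $\zeta$. So does the second one, because $\E e^{q\beta}\leq2$ gives $\|\zeta\|_{\psi_1}\lesssim1/q$, while $|\Tr(BV)|\leq q\|V\|_\Fr$. Hence Assumption \ref{as:psi1} holds with an absolute constant.

For $\bX=\Sigma^{1/2}\bxi$, we have $\|\bX\|^2=r+\zeta\cK(q)$. With probability $e^{-nq}=e^{-t}$, all $n$ Bernoulli variables in the sample equal one. In that case $\zeta_i\geq1/2$, and since $\E\zeta^2\leq1/4$,
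\[
 \|\bX_i\|^4-\E\|\bX\|^4=2r\zeta_i\cK(q)+(\zeta_i^2-\E\zeta^2)\cK(q)^2\geq r\cK(q)\quad\text{for all $i$.}
\]
Now apply Theorem \ref{th:expansion} with $2t$ in place of $t$. With probability at least $e^{-t}-e^{-2t}\geq e^{-2t}$,
\[
 F\geq nr\cK(q)-Cn^2\fG(t)\geq\tfrac12nr\cK(q)\geq\tfrac14n^2\fD(t),
\]
provided that $C_0\geq2C$. This proves (ii).
\myendproof

\subsection{Proof of Theorem \ref{th:lower_tail}}

Let $Z=n^2\cL$ and $\theta_0=1/(\ttm\vee8n\kappa)$; we may suppose that $\Var(Z)>0$. We are going to prove that
\begin{equation}
 \label{eq:laplace}
 \log\E e^{\theta(\E Z-Z)/2}\leq16\,\theta^2\,\Var(Z)\quad\text{for $0<\theta\leq\theta_0$.}
\end{equation}
By Markov's inequality, this gives $\E Z-Z\leq2t/\theta+32\theta\Var(Z)$ with probability at least $1-e^{-t}$. The first claim then follows by taking $\theta=\theta_0\wedge\sqrt{t/(16\Var(Z))}$. For $n=1$, \eqref{eq:laplace} is a consequence of the inequality $e^y\leq1+y+y^2$ for $y\leq1$. From now on, $n\geq2$.

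\medskip
\noindent\textbf{Step 1: linearization.}\quad
We begin as in \citep{puchkin25}. Let $\Gamma$ be an independent matrix with i.i.d. standard Gaussian entries, and let $\bar Y=Y_1-Y_2$. Since $e^{-\theta Z/2}=\E_\Gamma\exp\{\mathrm i\sqrt\theta\langle\Gamma,\sum_jY_j\rangle\}$, we have
\[
 \E e^{-\theta Z/2}\leq\E\,\phi(\Gamma)^{n/2},\qquad\text{where}\quad
 \phi(G)=\big|\E e^{\mathrm i\sqrt\theta\langle G,Y_1\rangle}\big|^2=\E\cos\big(\sqrt\theta\langle G,\bar Y\rangle\big).
\]
The variable $\|\bar Y\|_\Fr^2$ has mean $2\ttm$ and variance $2\ttw^2+4\ttv^2$. As $\theta\ttm\leq1$, Jensen's inequality and the same bound on $e^y$ show that $\bar\phi=\E\phi(\Gamma)=\E e^{-\theta\|\bar Y\|_\Fr^2/2}$ satisfies
\[
 e^{-1}\leq\bar\phi\leq\exp\big\{-\theta\ttm+\theta^2(\ttw^2/2+\ttv^2)\big\}.
\]
Put $f=n\phi(\Gamma)/(2\bar\phi)$. The inequality $y\leq e^{y-1}$ gives $\phi(\Gamma)^{n/2}\leq\bar\phi^{\,n/2}e^{f-\E f}$. Since $\E Z=n\ttm$, we arrive at
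\begin{equation}
 \label{eq:laplace_split}
 \log\E e^{\theta(\E Z-Z)/2}\leq\theta^2n\big(\ttw^2/4+\ttv^2/2\big)+\log\E e^{f-\E f}.
\end{equation}

\medskip
\noindent\textbf{Step 2: derivatives of $f$.}\quad
For any matrices $A$ and $B$,
\[
 \Big|\E\sin\big(\sqrt\theta\langle\Gamma,A\rangle\big)\sin\big(\sqrt\theta\langle\Gamma,B\rangle\big)\Big|
 =\frac12\Big|e^{-\theta\|A-B\|_\Fr^2/2}-e^{-\theta\|A+B\|_\Fr^2/2}\Big|\leq\theta|\langle A,B\rangle| .
\]
We have $\nabla\phi(G)=-\sqrt\theta\,\E[\sin(\sqrt\theta\langle G,\bar Y\rangle)\bar Y]$. With an independent copy $\bar Y'$ of $\bar Y$, it follows that $\E\|\nabla\phi(\Gamma)\|_\Fr^2\leq\theta^2\E\langle\bar Y,\bar Y'\rangle^2=4\theta^2\ttv^2$. The Hessian of $\phi$ has operator norm at most $2\theta\kappa$ everywhere. Consequently, the bounded function $g=\|\nabla f\|_\Fr^2$ of $\Gamma$ satisfies
\[
 \E g\leq e^2n^2\theta^2\ttv^2,\qquad\|\nabla g\|_\Fr^2\leq4(en\theta\kappa)^2g\leq g/2 .
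\]

\medskip
\noindent\textbf{Step 3: second-order concentration.}\quad
\citet{bobkov99} proved that $\E e^{h-\E h}\leq\E e^{\|\nabla h\|^2}$ for every smooth integrable function $h$ of a standard Gaussian vector. We use this twice, as in \citep{bobkov17}. First,
\[
 \E e^g\leq e^{\E g}\,\E e^{g/2}\leq e^{\E g}\,(\E e^g)^{1/2},
\]
so that $\E e^g\leq e^{2\E g}$. Second, $\log\E e^{f-\E f}\leq\log\E e^g\leq2e^2n^2\theta^2\ttv^2$. We substitute this into \eqref{eq:laplace_split}. Since $n/2+2e^2n^2\leq16n^2\leq32n(n-1)$, the formula \eqref{eq:mean_variance} yields \eqref{eq:laplace}.

\medskip
\noindent\textbf{Step 4: bounds in terms of $\alpha$.}\quad
The moment condition gives $\Var(\bxi^\top V\bxi)\leq\alpha\|V\|_\Fr^2$. Hence $\kappa\leq\alpha$, $\ttm\leq r^2+\alpha s^2\leq2\alpha r^2$, and
\[
 \ttv^2\leq\alpha\,\E\|\Sigma\bxi\|^4\leq2\alpha^2s^4,\qquad
 \ttw\leq2r\|W\|_{L_2}+\|W\|_{L_4}^2+2\sqrt\alpha\,\|\Sigma^2\|_\Fr\leq5\alpha rs .
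\]
The second claim now follows from \eqref{eq:mean_variance}.
\myendproof

\subsection{Proof of Corollary \ref{co:concentration}}

We work on the event of Theorem \ref{th:main}. If $r\geq2$, then $n\,\E\cL\geq r^2-s^2\geq r^2/2$. For $t\leq n$, we divide the right-hand side of \eqref{eq:moderate} by $\E\cL$ and obtain the second claim.

For the first claim, put $x=n\sqrt{\cL}$, $y=n\sqrt{\E\cL}$, and $z=|x-y|$. By \eqref{eq:K},
\[
 z\,(y\vee z)\leq|x^2-y^2|\lesssim\omega^2(A+B),\qquad A=ns^2\sqrt t+rs\sqrt{nt}+rst,\qquad B=nt+t^2 .
\]
If $r<2$, then $A\lesssim B$ and $z\lesssim\omega\sqrt B$. Otherwise, $y\geq r\sqrt{n/2}$ and $z\lesssim\omega^2A/y+\omega\sqrt B$. In both cases,
\[
 \big|\sqrt{\cL}-\sqrt{\E\cL}\big|\lesssim\omega^2\Big(1+\frac s{\sqrt n}\Big)\Big(\sqrt{\frac tn}+\frac tn\Big).
\]
This tail bound is valid for all $t\geq1$. Integrating it, we get $|\E\sqrt{\cL}-\sqrt{\E\cL}|\lesssim\omega^2(1+s/\sqrt n)/\sqrt n$, and the triangle inequality completes the proof.
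\myendproof

\appendix

\section{Auxiliary results: moments, entropy, and Gaussian comparison}
\label{sec:auxiliary}

Let $f$ be a positive non-decreasing function with $f(au)\leq a^2f(u)$ for $a,u\geq1$. All the rates in this paper have this property. If $\|\eta\|_{L_u}\leq f(u)$, then $\p(|\eta|>ef(u))\leq e^{-u}$ by Markov's inequality. Conversely, if $\p(|\eta|>f(u))\leq Ce^{-u}$ for all $u\geq1$, then integration of the tail gives $\|\eta\|_{L_u}\lesssim f(u)$ for all $u\geq1$.

If $\E\eta=0$ and $\|\eta\|_{\psi_1}\leq a$, then
\begin{equation}
 \label{eq:mgf}
 \E e^{\theta\eta}\leq1+\theta^2a^2\sum_{k\geq2}\frac{\E|\eta/a|^k}{k!}\leq e^{\theta^2a^2}\quad\text{for $|\theta|\leq1/a$.}
\end{equation}
We also use the variational inequality for relative entropy \citep[Section 4.9]{boucheron13}:
\begin{equation}
 \label{eq:dv}
 \E_{\sfP_1}\eta\leq\KL(\sfP_1,\sfP_0)+\log\E_{\sfP_0}e^\eta .
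\end{equation}

The last tool is the comparison theorem of \citet{talagrand87} in its deviation form. It is obtained by applying Theorems 8.5.5 and 8.6.1 of \citet{vershynin18} to the symmetric set whose support function is $N$.

\begin{Lem}
 \label{lem:comparison}
 Let $\bzeta$ be a $K$-sub-Gaussian vector and $\bg$ a standard Gaussian vector of the same dimension. Let $N$ be a seminorm such that $N(\bx)\leq\ell\|\bx\|$ for all $\bx$. Then, for $u\geq1$, with probability at least $1-e^{-u}$,
 \[
  N(\bzeta)\lesssim K\big(\E N(\bg)+\ell\sqrt u\big).
 \]
\end{Lem}

\section{Proof of Lemma \ref{lem:sums}}
\label{sec:sums_proof}

Let $p=2t$. Symmetrization and Corollary 2 of \citet{latala97} give
\[
 \Big\|\sum_{i=1}^n(\eta_i-\E\eta_i)\Big\|_{L_p}\lesssim\sup\Big\{\frac pu\Big(\frac np\Big)^{1/u}\|\eta_1\|_{L_u}:\ 2\vee\frac pn\leq u\leq p\Big\}.
\]
The ratio $f(u)/u$ is non-increasing. If $p\geq n$, then $(n/p)^{1/u}\leq1$, and the supremum is at most $nf(p/n)+bp^2\leq2nf(t/n)+4bt^2$.

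If $p<n$, put $x=n/p$. The contribution of $f$ is at most $p\sqrt x f(1)=f(1)\sqrt{np}$. The remaining term equals $bp\,ux^{1/u}$. For $u\geq\log x$, we have $ux^{1/u}\leq ep$. On the interval $2\leq u\leq\log x$, the function $ux^{1/u}$ decreases, so it is at most $2\sqrt x$ there. Thus this term does not exceed $b(ep^2+2\sqrt{np})$. Markov's inequality finishes the proof.
\myendproof

\section{Proof of Lemma \ref{lem:martingale_form}}
\label{sec:martingale_form_proof}

Fix $u\geq1$ and set
\[
 B=a\sqrt u+bu,\qquad\theta=\frac{\sqrt u}{K^2a},\qquad h(y)=y^2\wedge y\quad(y\geq0).
\]

\noindent\textbf{Step 1: conditioning on $\bzeta$.}\quad
Fix the value of $\bzeta$. Let $y_j=\theta(\bzeta^\top\bz_j)^2$ and $\bar y_j=y_j\wedge1$, and write $\E_{j-1}$ for the conditional expectation given $\cF_{j-1}$. Then
\[
 \theta\,\bzeta^\top M\bzeta=\sum_j(y_j-\E_{j-1}y_j),\qquad\bar y_j^2\leq h(y_j),\qquad0\leq y_j-\bar y_j\leq h(y_j).
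\]
We have $|\bar y_j-\E_{j-1}\bar y_j|\leq1$, and $e^x\leq1+x+x^2$ on $[-1,1]$. Successive conditioning shows that
\[
 \E\exp\Big\{\pm\sum_j(\bar y_j-\E_{j-1}\bar y_j)-\sum_j\E_{j-1}h(y_j)\Big\}\leq1 .
\]
We apply Markov's inequality for both signs and add the truncated parts, whose total contribution is at most $\sum_j(h(y_j)+\E_{j-1}h(y_j))$. With probability at least $1-2e^{-u}$, this gives
\begin{equation}
 \label{eq:self_normalized}
 \theta\,|\bzeta^\top M\bzeta|\leq u+2\int h\big(\theta(\bzeta^\top\bz)^2\big)\rmd\pi(\bz).
\end{equation}

\medskip
\noindent\textbf{Step 2: conditioning on $\cF_k$.}\quad
Now fix an outcome in $\cE$, so that $\pi$ is a deterministic measure. We split a linear function into a part controlled in $L_4$ and a part controlled in $L_2$. Decompositions of this kind are used for product empirical processes in \citep{mendelson16}. Consider the seminorm
\[
 N(\bx)=\inf\Big\{\sqrt{B/a}\,\|f_1\|_{L_4(\pi)}+\|f_2\|_{L_2(\pi)}:\ f_1(\bz)+f_2(\bz)=\bx^\top\bz\ \text{ for all $\bz$}\Big\}.
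\]
The choice $f_1=0$ gives $N(\bx)\leq\sqrt b\,\|\bx\|$. The choice $f_2=0$ and Jensen's inequality give
\[
 \E N(\bg)\leq\sqrt{B/a}\,\Big(3\int\|\bz\|^4\rmd\pi\Big)^{1/4}\leq3^{1/4}\sqrt B .
\]
By Lemma \ref{lem:comparison}, $N(\bzeta)\lesssim K\sqrt B$ with probability at least $1-e^{-u}$. In that case $\bzeta^\top\bz=f_1(\bz)+f_2(\bz)$, where $\int f_1^4\rmd\pi\lesssim K^4a^2$ and $\int f_2^2\rmd\pi\lesssim K^2B$. Since $h$ is non-decreasing,
\[
 h\big(\theta(f_1+f_2)^2\big)\leq h(4\theta f_1^2)+h(4\theta f_2^2)\leq16\theta^2f_1^4+4\theta f_2^2 .
\]
Therefore,
\begin{equation}
 \label{eq:huber}
 \int h\big(\theta(\bzeta^\top\bz)^2\big)\rmd\pi(\bz)\lesssim\theta^2K^4a^2+\theta K^2B=u+\theta K^2B .
\end{equation}

\medskip
\noindent\textbf{Step 3: final bound.}\quad
By independence and Fubini's theorem, the probability that $\cE$ occurs while \eqref{eq:self_normalized} or \eqref{eq:huber} fails is at most $3e^{-u}$. Outside this event,
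\[
 |\bzeta^\top M\bzeta|\,\1(\cE)\lesssim u/\theta+K^2B\lesssim K^2\big(a\sqrt u+bu\big).
\]
As $u\geq1$ was arbitrary, the moment bound follows.
\myendproof

\section{Proof of Lemma \ref{lem:transfer}}
\label{sec:transfer_proof}

The function $\psi(u)=e(a\sqrt u+bu)$ is a concave increasing bijection of $[0,\infty)$. Let $\zeta=\psi^{-1}(\eta)$. Markov's inequality gives $\sfP_0(\zeta>u)\leq e^{1-u}$ for all $u\geq0$, and hence $\E_{\sfP_0}e^{\zeta/2}\leq1+e$. By \eqref{eq:dv}, $\E_{\sfP_1}\zeta\leq2H+2\log(1+e)\leq2H+3$. Jensen's inequality yields
\[
 \E_{\sfP_1}\eta\leq\psi(2H+3)\lesssim a\sqrt{1+H}+b(1+H).
\]
\myendproof

\end{document}
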